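# Linear convergence of particle swarm optimization at its standard parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the original Particle Swarm Optimization algorithm, with inertia, personal bests and independent uniform coefficients in each coordinate. We prove that, with $J$ particles and with probability at least $1-\exp(-J^\beta)$, the best point found after $n$ iterations lies within $\exp(-\gamma\min\{n,J^\beta\})$ of the global minimizer, for all $n$ at once. Accuracy $\varepsilon$ therefore costs a number of evaluations polylogarithmic in $1/\varepsilon$. The result holds for all stable parameters with $c_2>2(1-w)$, including the standard ones. The objective may be nonconvex, and discontinuous away from its minimizer. Its Hessian at the minimizer must treat all coordinates alike after rescaling, as every diagonal, circulant or $2\times2$ Hessian does. The proof combines a persistence theorem for the mean-field particle, a coupling whose error is measured relative to the shrinking scale of the swarm, and a deterministic control argument.

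## 1. Introduction

### 1.1 Overview

Particle Swarm Optimization (PSO) [15, 24] is one of the most heavily used derivative-free methods for global optimization, yet it has very few guarantees. Consensus-Based Optimization (CBO) [19] is a relative that can be analysed. It has neither inertia nor memory, and it replaces the best particle by a Gibbs average.

The mean-field behaviour of CBO was studied in [5, 8]. Gerber, Hoffmann, Kim and Vaes [10] then showed that the particle system stays close to its mean-field limit uniformly in time, at the Monte Carlo rate, if the noise is small in terms of the inverse temperature. Among the problems they leave open are second-order dynamics, time-discrete schemes and the dependence on the temperature.

PSO presents these difficulties together. It is of second order, it is discrete in time, it runs at zero temperature, and its noise is tied to its drift. Hoffmann, Kim and Teegavarapu [13] found that the parameter ranges covered by CBO guarantees shrink in the limits that lead back to PSO. In this paper we analyse PSO itself, at the parameter values used in practice.

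### 1.2 Mathematical setting

Let $f\colon\mathbb R^d\to\mathbb R$ be a Borel function. Particle $j\in\{1,\dots,J\}$ has a position $X^j_n$, a velocity $V^j_n$ and a personal best $P^j_n$, with $P^j_0=X^j_0$. The global best $G_n$ is the personal best with the least value of $f$, ties being broken by index. The algorithm is

$$
\begin{aligned}
V^j_{n+1}&=wV^j_n+a^j_n\odot(P^j_n-X^j_n)+b^j_n\odot(G_n-X^j_n),\\
X^j_{n+1}&=X^j_n+V^j_{n+1},\\
P^j_{n+1}&=X^j_{n+1}\ \text{ if } f(X^j_{n+1})<f(P^j_n),\qquad P^j_{n+1}=P^j_n\ \text{ otherwise.}
\end{aligned}\tag{1.1}
$$

Here $\odot$ is the componentwise product. The components of $a^j_n$ are uniform on $[0,c_1]$, those of $b^j_n$ are uniform on $[0,c_2]$, and all are independent.

If both attractors sit at the origin, one coordinate follows the linear recursion

$$v'=wv-(a+b)x,\qquad x'=x+v'.\tag{1.2}$$

Let $\lambda$ be its top Lyapunov exponent. It is the almost sure and $L^1$ limit of $n^{-1}\log\|M_n\|$, where $M_n$ is the product of $n$ of the random matrices in (1.2) [9].

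**Assumption 1.** The parameters satisfy $0<w<1$, $c_1>0$, $c_2>2(1-w)$ and $\lambda<0$.

When $c_1=c_2$, this holds as soon as $2(1-w)<c_2<12(1-w^2)/(7-5w)$; see Appendix A. The standard values $w=0.7298$, $c_1=c_2=1.4962$ derived from [6] satisfy these inequalities.

**Assumption 2.** There are a point $x_*$ and a positive definite quadratic form $Q$ such that
$$f(x)=f(x_*)+Q(x-x_*)+O(|x-x_*|^3)\quad\text{as }x\to x_*,$$
and $\inf_{|x-x_*|\ge r}f(x)>f(x_*)$ for every $r>0$.

**Assumption 3.** The pairs $(X^j_0,V^j_0)$ are i.i.d. The position has a density bounded below near $x_*$. The velocity is independent of the position, and $\mathbf P(|V^j_0|\le r)\ge cr^d$ for some $c>0$ and all small $r$.

Both zero and uniformly distributed initial velocities are allowed.

**Assumption 4.** For all $k,l$, some invertible linear map preserves $Q$, permutes the coordinate axes, and sends the $k$-th axis to the $l$-th.

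The map may rescale the axes. Hence Assumption 4 holds for every diagonal $Q$, however badly conditioned, for every circulant $Q$, and for every $Q$ when $d\le2$. It covers all separable objectives with a nondegenerate minimizer, such as the Rastrigin function, and also the Griewank function. Since (1.1) only compares values, $f$ may be replaced by a strictly increasing function of $f$. This brings in the Ackley function, whose square satisfies Assumption 2.

### 1.3 Convergence theory for swarms

The classical literature studies the stability of a single particle, usually with frozen attractors [6, 20]. The exponent $\lambda$ was used for this purpose by Erskine, Joyce and Herrmann [7].

Stability does not imply optimization, since small swarms can stop at points that are not even local minimizers [16, 25]. In dimension one, Schmitt and Wanka [23] proved almost sure convergence to local minimizers, and Schmitt [22] obtained a linear rate for unimodal objectives. In higher dimension these authors modify the algorithm by injecting noise.

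The obstacle in higher dimension was described by Raß, Schmitt and Wanka [21]. Each coordinate has its own scale, and the scale of one coordinate can fall exponentially far below the others. That coordinate then no longer influences the comparisons in (1.1), and it may never be optimized.

A second line of work regularizes PSO to obtain a mean-field model [11, 14]. Recent contributions include uniform-in-time propagation of chaos for kinetic CBO [12], a time-discrete analysis with a Gibbs consensus point [4], and a continuous-time limit of PSO [2]. Error bounds that pass through a Monte Carlo estimate, as in [3, 8, 10], call for a population at least polynomial in $1/\varepsilon$.

| Reference | Model | Dimension | Result |
|---|---|---|---|
| [22, 23] | PSO | $1$ | Local convergence; linear rate if unimodal |
| [23, 25] | PSO with added noise | any | Local convergence |
| [14] | Regularized, continuous time | any | Approximate minimizer from well-prepared data |
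| [4] | Discrete time, Gibbs consensus point | any | Prescribed accuracy, with parameters depending on it |
| [10, 12] | CBO, kinetic CBO | any | Monte Carlo rate uniformly in time, for small noise |
| Theorem 2.1 | PSO, standard parameters | any, under Assumption 4 | Error $\exp(-\gamma\min\{n,J^\beta\})$ |

### 1.4 Our contributions

We prove that the unmodified algorithm converges linearly to the global minimizer, down to an accuracy that is stretched-exponentially small in $J$. We know of no published result of this kind for the standard parameters in any dimension $d\ge2$.

We do not exclude the loss of coordinates described in [21]. Instead, we show that a particle can always retain some set of coordinates, that different particles retain different sets, and that together they keep the global best moving at an exponential rate.

**Plan of the paper.** Section 2 states the results and Section 3 proves them. Section 4 discusses what remains open. The auxiliary results are proved in Section 5, and Appendix A verifies Assumption 1.

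### 1.5 Notation

- We translate so that $x_*=0$ and $f(x_*)=0$, and we put $\rho_n=f(G_n)^{1/2}$. This sequence is nonincreasing, and $|G_n|\le C\rho_n$ once $\rho_n$ is small.
- The norm $|\cdot|$ is the maximum norm, and $[d]=\{1,\dots,d\}$.
- For $S\subset[d]$, a subscript $S$ restricts a vector to the coordinates in $S$. We write $Q_S(x)$ for the value of $Q$ after the other coordinates of $x$ are set to zero.
- The positive constants $C,c$ may change from line to line. They never depend on $J$ or on time.

## 2. Main results

### 2.1 Linear convergence of the global best

**Theorem 2.1.** *Under Assumptions 1–4 there are $\gamma,\beta>0$ and $J_0$ such that, for all $J\ge J_0$,*
$$
\mathbf P\Big(|G_n-x_*|\le\exp\big(-\gamma\min\{n,J^\beta\}\big)\ \text{ for all } n\ge0\Big)\ge1-\exp(-J^\beta).\tag{2.1}
$$
*The rate $\gamma$ depends only on $w,c_1,c_2$ and $Q$.*

Taking $n=\lceil\gamma^{-1}\log(1/\varepsilon)\rceil$ and $J=\lceil n^{1/\beta}\rceil$ gives the following.

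**Corollary 2.2.** *For small $\varepsilon$, the algorithm finds a point within $\varepsilon$ of $x_*$, with probability at least $1-\varepsilon^{1/\gamma}$, in $O(\log(1/\varepsilon))$ iterations and $O\big((\log(1/\varepsilon))^{1+1/\beta}\big)$ evaluations of $f$.*

The parameters $w,c_1,c_2$ do not depend on $\varepsilon$. By comparison, the initial sample alone needs of order $\varepsilon^{-d}$ points.

The proof uses the motion rule in (1.1) only for particles that are close to $x_*$ and have small velocity. The theorem therefore remains true under any velocity clamping or boundary handling that is inactive there.

### 2.2 Persistent sets of coordinates

As $J\to\infty$, the global best tends to $x_*$ already at time zero. The mean-field particle is thus a single particle attracted to the origin. We also need versions of it in which only some coordinates are compared.

For a nonempty $S\subset[d]$, the *$S$-chain* has states $z=(z_k)_{k\in[d]}$, where $z_k=(x_k,v_k,p_k)$, and transitions

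$$
v_k'=wv_k+a_k(p_k-x_k)-b_kx_k,\qquad x_k'=x_k+v_k',\qquad
p'=\begin{cases}x'&\text{if }Q_S(x')<Q_S(p),\\ p&\text{otherwise.}\end{cases}\tag{2.2}
$$

A step with $Q_S(x')<Q_S(p)$ is an *update*. Coordinates outside $S$ are *passive*: they have no influence on the update times. A starting point is *admissible* if $p_S\ne0$ and $z_k\ne0$ for all $k$. Put
$$Y=\big(\log|z_S|,\ (\log|z_l|)_{l\notin S}\big).$$

We call $S$ *regenerative* if, from every admissible starting point and on a possibly enlarged probability space, there are finite random times $\tau_0<\tau_1<\cdots$ with the following properties.

- **(R1)** At each time $\tau_i$ we have $p=x$, and $|x_k|\ge c|z_S|$ for all $k\in S$.
- **(R2)** The sequence $(\tau_i,Y(\tau_i))$ is a random walk whose steps are independent of its initial point. The step law does not depend on the starting point and has a finite, invertible covariance matrix. The duration $\tau_1-\tau_0$ has an exponential moment.
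- **(R3)** If initially $|p_k|\ge|z_S|/2$ for all $k\in S$, then $\tau_0+|Y(\tau_0)-Y(0)|\le C$ with probability at least $c$.

For such a set, Lemma 5.2 provides numbers $\gamma_S>0$ and, if $S\neq[d]$, $\Lambda_S$, such that almost surely

$$
\frac{\log|z_k(n)|}{n}\to-\gamma_S\quad(k\in S),\qquad
\frac{\log|p_S(n)|}{n}\to-\gamma_S,\qquad
\frac{\log|z_l(n)|}{n}\to\Lambda_S-\gamma_S\quad(l\notin S).\tag{2.3}
$$

We call $S$ *persistent* if it is regenerative and either $S=[d]$ or $\Lambda_S\le0$. In other words, the coordinates in $S$ shrink together, and the other coordinates do not gain on them at an exponential rate.

The next two theorems do not use Assumption 4.

**Theorem 2.3.** *Under Assumption 1, every positive definite form $Q$ has a persistent set.*

**Theorem 2.4.** *Let Assumptions 1–3 hold. Suppose that each $k\in[d]$ belongs to a persistent set $S_k$, and that all the rates $\gamma_{S_k}$ equal the same number $\gamma$. Then (2.1) holds with this $\gamma$, for some $\beta>0$ and all large $J$.*

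### 2.3 Comments on the proof strategy

- **Persistence.** We do not determine the sign of $\Lambda_S$. If $\Lambda_{S'}>0$ for all proper subsets $S'$ of $S$, then the $S$-chain is repelled from unbalanced states, and $S$ is regenerative. A minimal counterexample to positivity is therefore persistent. The repulsion argument is the average Lyapunov function method from the theory of stochastic persistence in ecology [1].
- **Corridors.** With probability polynomially small in the time horizon, an $S$-chain stays above the curve $e^{-\gamma n}$ and returns close to it at a prescribed time. Meanwhile, perturbations of its passive coordinates remain negligible. This also holds in the borderline case $\Lambda_S=0$.
- **Coupling.** As in [10], we compare particles with independent mean-field copies. Our coupling is exact on the coordinates in $S$, and it fails with probability at most $|G_n|/|x_k|$ per step and coordinate. This error is relative, so it places no limit of order $J^{-1/2}$ on the accuracy.
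- **Relay.** If polynomially many particles are available for each coordinate, then their random coefficients approximate every control sequence of bounded length. A deterministic argument shows that the global best must then improve by any prescribed factor in a fixed number of steps.

## 3. Proof of the main results

### 3.1 Proof of Theorem 2.3

Call a nonempty set $S\ne[d]$ *invadable* if it is regenerative and $\Lambda_S>0$. The set $[d]$ is not invadable, so there is a minimal nonempty set $S$ that is not invadable. All its nonempty proper subsets are invadable. It suffices to prove that $S$ is regenerative.

**Compactification.** Define the *shape* $\Theta$ of a state by
$$\pi_k=|z_k|/|z_S|\quad(k\in S),\qquad \theta_k=z_k/|z_k|\quad(k\in[d]).$$
By homogeneity, shapes form a Markov chain. We extend it to the compact space $\mathcal X$ in which $\pi_k=0$ and $p_S=0$ are allowed. To do so, we represent coordinate $k\in S$ by $\pi_k\theta_k$ in the comparison, move every $\theta_k$ by (2.2), and renormalize. Let $\partial\mathcal X$ be the closed set where $p_S=0$ or some $\pi_k$ vanishes.

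Off $\partial\mathcal X$, define
$$
\mathcal V=B\log\frac{|z_S|}{|p_S|}+\sum_{k\in S}\log\frac{|z_S|}{|z_k|},
$$
with $B>0$ to be chosen. Its one-step increment $\Delta$ is a linear combination of the logarithms of the growth factors $|z_k'|/|z_k|$, $|z_S'|/|z_S|$ and $|p_S'|/|p_S|$. These factors make sense on all of $\mathcal X$ if we set the last one to $1$ when $p_S=0$.

By Lemma 5.1, ties in the comparison and the events $x_k'=0$ have probability zero. Hence, at any given shape, the next shape and $\Delta$ depend continuously on the shape for almost every choice of coefficients. The same lemma bounds an exponential moment of $|\Delta|$ uniformly on $\mathcal X$. It follows that the transition operator $\mathsf P$ preserves continuous functions, and that $h=\mathbf E[\Delta\mid\Theta]$ is continuous.

**Averages on the boundary.** We claim that $\int h\,d\mu<0$ for every invariant probability measure $\mu$ on $\partial\mathcal X$. The boundary is the disjoint union of the invariant sets
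$$\{p_S=0\},\qquad \{p_S\ne0,\ \operatorname{supp}\pi=S'\}\quad(\emptyset\ne S'\subsetneq S).$$
We may therefore assume that $\mu$ is carried by one of them.

On $\{p_S=0\}$ there are no updates, and the coordinates with $\pi_k>0$ follow (1.2). The mean growth rate of $|z_S|$ is thus at most $\lambda$. Consequently $\int h\,d\mu\le B\lambda+C$, with $C$ independent of $B$. We fix $B$ so large that this is negative.

On the set indexed by $S'$, the process is an $S'$-chain with an admissible starting point. By (2.3) and the ergodic theorem,
$$\int h\,d\mu=-|S\setminus S'|\,\Lambda_{S'}<0 .$$
This proves the claim.

**A drift condition.** There is $n_0$ such that $\sum_{i<n_0}\mathsf P^ih\le-1$ on $\partial\mathcal X$. Otherwise, a limit point of averaged occupation measures would be an invariant measure on $\partial\mathcal X$ with $\int h\,d\mu\ge0$.

By continuity, the sum is at most $-1/2$ on a neighbourhood of $\partial\mathcal X$, hence on $\{\mathcal V>K\}$ for some $K$. Increase $K$ so that the starting points in (R3) satisfy $\mathcal V\le K$. Since the increments have uniform exponential moments, for small $\vartheta>0$ we have
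$$
\mathbf E\,e^{\vartheta\mathcal V(n_0)}\le(1-\vartheta/4)\,e^{\vartheta\mathcal V(0)}\qquad\text{if }\mathcal V(0)>K .
$$
Thus the hitting time of $\{\mathcal V\le K\}$ has an exponential moment bounded by $Ce^{\vartheta\mathcal V(0)}$.

**Regeneration.** By Lemma 5.4, from any state with $\mathcal V\le K$, the law of $(\Theta(m),Y(m)-Y(0))$ dominates $c\,\nu\otimes\mathrm{Unif}(D)$. Here $D$ is a box, the shapes in the support of $\nu$ satisfy (R1), and we may take $c\le1/2$.

We apply the splitting construction [17, 18]. Whenever the chain is in $\{\mathcal V\le K\}$ and no trial is in progress, start a trial of $m$ steps. The trial succeeds with probability $c$, in which case its outcome is drawn from $\nu\otimes\mathrm{Unif}(D)$. Let $\tau_0<\tau_1<\cdots$ be the ends of the successful trials.

Properties (R1) and (R3) are immediate. After a success, the shape is independent of the earlier durations and increments of $Y$. Hence $(\tau_i,Y(\tau_i))$ is a random walk as required in (R2).

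At the end of a trial, $e^{\vartheta\mathcal V}$ has bounded expectation. The waiting times between trials therefore have uniformly bounded exponential moments. The number of trials per success is geometric, so $\tau_1-\tau_0$ has an exponential moment. The one-step increments of $Y$ have bounded fourth moments, so the Minkowski and Cauchy–Schwarz inequalities show that $Y(\tau_1)-Y(\tau_0)$ is square integrable.

Finally, this increment of $Y$ contains a summand that is uniform on $D$ and independent of the remaining summand and of the duration. The duration is not constant. The covariance matrix is therefore invertible. ∎

### 3.2 Proof of Theorem 2.4

We use two propositions, which are proved in Section 5.

Given the update times and its own coefficients, a passive coordinate $l$ evolves linearly. For $s<n$, let $\Gamma_l(n,s)\in\mathbb R^3$ be the change in $z_l(n)$ caused by adding $1$ to the new velocity in the step from $s$ to $s+1$.

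**Proposition 3.1 (Corridor).** *Let $S$ be persistent and $\gamma=\gamma_S$. For all sufficiently large $A$ and $T$, the following holds with $\kappa=T^{-A}$ and any $t\le T$. Start the $S$-chain with $p=x$, with $|v_k|\le2|x_k|\neq0$ for all $k$, and with $1/2\le|x_k|\le|z_k|\le1$ for $k\in S$. Then, with probability at least $\kappa$, for all $n\le t$, $s<n$, $k\in S$ and $l\notin S$,*

$$
\min\{|x_k(n)|,|p_S(n)|\}\ge\kappa e^{-\gamma n},\qquad |z_S(n)|\le\kappa^{-1},\qquad |z_S(t)|\le\kappa^{-1}e^{-\gamma t},\tag{3.1}
$$

$$
\max\Big\{\frac{|z_l(n)|}{|z_l(0)|},\ e^{-\gamma s}|\Gamma_l(n,s)|\Big\}\le\kappa^{-1}|p_S(n)|,\tag{3.2}
$$

$$
\big|Q_S(x(n+1))-Q_S(p(n))\big|\ge\kappa\,Q_S(p(n)).\tag{3.3}
$$

Write $Z^j_n=(X^j_n,V^j_n,P^j_n)$. Call particle $j$ a *helper of type $k$* at time $t$ and scale $R$ if
$$|Z^j_t|\le R/\kappa\qquad\text{and}\qquad|X^j_{t,k}|\ge\kappa R.$$

**Proposition 3.2 (Relay).** *There is an integer $W$, depending only on $w,c_2$ and $Q$, with the following property. Fix $\gamma>0$, let $\kappa$ be small enough, and let $R\le\kappa^4$. Suppose that $\rho_t\le\kappa^4R$, and that there are at least $M$ helpers of each type at time $t$ and scale $R$. Then*
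$$\rho_{t+W}\le e^{-\gamma W}\kappa^4R,$$
*except with conditional probability at most $\kappa^{-C}\exp(-\kappa^CM)$.*

Fix $A\ge1$ so that Proposition 3.1 applies to all the sets $S_k$. Let $T$ be large, and put
$$
\kappa=T^{-A},\qquad R_n=\kappa^4e^{-\gamma n},\qquad
\mathcal G_n=\{\rho_s\le\kappa^4R_s\text{ for all }s\le n\}.
$$
We show that $\mathcal G_T$ has high probability.

**Selecting particles.** Assign particle $j$ to class $k$ if $j\equiv k \pmod d$. A particle of class $k$ is a *candidate* if
$$
X^j_{0,i}\in[\kappa^4/2,\kappa^4]\quad(i\in S_k),\qquad
X^j_{0,l}\in[\kappa^8/2,\kappa^8]\quad(l\notin S_k),\qquad |V^j_0|\le\kappa^8 .
$$
By Assumption 3, outside an event of probability $C\exp(-c\kappa^{16d}J)$, each class contains $J_k\ge c\kappa^{16d}J$ candidates and $\rho_0\le\kappa^4R_W$. In particular, $\mathcal G_W$ holds. We condition on such initial data.

**The coupling.** To each candidate of class $k$ attach an $S$-chain $\bar z$, where $S=S_k$, with the same initial state. It uses the same coefficients $a$ as the particle, and the same coefficients $b$ in its passive coordinates. For $i\in S$, its coefficient $\bar b_i$ is uniform on $[0,c_2]$ and is maximally coupled so that
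$$
\bar b_i\,\bar x_i(n)=b_i\,\big(\bar x_i(n)-G_{n,i}\big).\tag{3.4}
$$
Comparing the two uniform laws shows that (3.4) fails with conditional probability at most $|G_n|/|\bar x_i(n)|$.

We perform these couplings independently given the past. The coefficients of the auxiliary chains are then i.i.d., so these chains are independent of one another.

Say that a *slip* occurs at step $n<T$ in coordinate $i\in S$ if $\mathcal G_n$ holds, $|\bar x_i(n)|\ge\kappa R_n$, and (3.4) fails. The number of slips in class $k$ is stochastically dominated by a binomial variable with parameters $dTJ_k$ and $C\kappa^3$. Its mean is at most $C\kappa^2J_k$.

Apply Proposition 3.1 to the chains $\kappa^{-4}\bar z$. By Chernoff bounds, outside an event of probability $CT\exp(-c\kappa^{16d+1}J)$, the following holds for every $k$ and every $t\le T$:

> At least $\kappa J_k/4$ candidates of class $k$ have no slip, and have a rescaled auxiliary chain that satisfies (3.1)–(3.3) with end time $t$.

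**These candidates become helpers.** Fix one such candidate, drop its index, and assume $\mathcal G_t$. We prove by induction that, up to time $t$, the particle and its auxiliary chain have the same $S$-coordinates and the same update times.

Suppose this holds up to time $n$. For $l\notin S$, linearity gives
$$
Z_{n,l}=\bar z_l(n)+\sum_{s<n}b_{s,l}\,G_{s,l}\,\Gamma_l(n,s).
$$
After rescaling, (3.2) gives $|\bar z_l(n)|\le\kappa^3|\bar p_S(n)|$ and $R_s|\Gamma_l(n,s)|\le\kappa^{-1}|\bar p_S(n)|$. Since $|G_s|\le C\kappa^4R_s$ and $T\kappa\le1$, we obtain
$$
|Z_{n,l}|\le C\kappa^2|\bar p_S(n)| .\tag{3.5}
$$

Now let $n<t$. By (3.1), $|G_n|\le C\kappa^3|\bar p_S(n)|$, so $X_{n+1,l}$ also obeys the bound (3.5). There is no slip, so $X_{n+1,S}=\bar x_S(n+1)$. All these points have norm at most $C\kappa^3$. Assumption 2 therefore gives
$$
|f(X_{n+1})-Q_S(\bar x(n+1))|+|f(P_n)-Q_S(\bar p(n))|
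\le C\kappa^2\big[Q_S(\bar x(n+1))+Q_S(\bar p(n))\big].
$$
By (3.3), the two values of $Q_S$ differ by at least $\kappa/3$ times their sum. For small $\kappa$, the two comparisons thus have the same outcome. This completes the induction.

By (3.1) and (3.5) at time $t$, the particle is a helper of type $k$ at scale $R_t$.

**Conclusion.** Outside the exceptional events above, $\mathcal G_t$ implies that there are at least $c\kappa^{16d+1}J$ helpers of each type at time $t$. Proposition 3.2 then gives $\rho_{t+W}\le\kappa^4R_{t+W}$, outside one further exceptional event for each $t$. Starting from $\mathcal G_W$, induction on $t$ yields
$$
\mathbf P(\mathcal G_T^c)\le\kappa^{-C}\exp(-\kappa^CJ).
$$
Choose $T=\lceil J^\beta\rceil$, with $\beta$ so small that this bound is at most $\exp(-J^\beta)$ for large $J$. On $\mathcal G_T$, monotonicity of $\rho_n$ gives
$$|G_n|\le C\kappa^8e^{-\gamma\min\{n,T\}}\qquad\text{for all }n,$$
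which implies (2.1). ∎

### 3.3 Proof of Theorem 2.1

Let $S$ be the persistent set given by Theorem 2.3, and fix $k_0\in S$. For each $k$, take a map as in Assumption 4 that sends axis $k_0$ to axis $k$. Let $S_k\ni k$ be the image of $S$ under the corresponding permutation.

The transitions (2.2) are linear in each coordinate and have the same law in every coordinate. The map therefore carries the $S$-chain to the $S_k$-chain. If we first rescale the axes so that $Q$ has unit diagonal, which leaves the form of (1.1) unchanged, the map is a signed permutation and preserves all the norms involved. Thus $S_k$ is persistent and $\gamma_{S_k}=\gamma_S$.

Theorem 2.4 now applies. The factor $\kappa^8$ at the end of its proof absorbs the rescaling. ∎

## 4. Conclusion and perspectives

For the objectives considered here, standard PSO reaches the global minimizer at a linear rate with a polylogarithmic number of particles. No regularization, added noise or small-noise condition is needed.

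The result has three limitations.

1. General Hessians in dimension $d\ge3$ are covered only under the hypothesis of Theorem 2.4. That hypothesis holds if $\Lambda_S>0$ for all proper subsets $S$, because $[d]$ is then persistent. It also holds if $\Lambda_{\{1\}}\le0$, because the chains indexed by singletons do not depend on $Q$. We have not determined these signs at the standard parameters.
2. The constants $\beta$ and $J_0$ are not explicit, and we claim no polynomial dependence on $d$. The basin of $x_*$ is located by the initial sample.
3. The swarm grows, although slowly, with the required accuracy. We do not prove exact convergence for a swarm of fixed size.

## 5. Proof of auxiliary results

### 5.1 One-step estimates and growth rates

**Lemma 5.1.** *Consider one step of the $S$-chain from a given state, and let $\epsilon>0$.*

*(a) If $z_k\ne0$, then $|z_k'|\le C|z_k|$ and $\mathbf P(|x_k'|\le\epsilon|z_k|)\le C\epsilon$.*

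*(b) If $p_S\ne0$, then $|p_S'|\le C|p_S|$ and $\mathbf P(|p_S'|\le\epsilon|p_S|)\le C\epsilon$.*

*(c) If $p_S\ne0$, then $\mathbf P\big(|Q_S(x')-Q_S(p)|\le\epsilon Q_S(p)\big)\le C\sqrt\epsilon$.*

*Proof.* We have
$$x_k'=x_k+wv_k+a_k(p_k-x_k)-b_kx_k.$$
If $\sigma=\max\{|x_k|,|p_k|\}$ is positive, then $x_k'$ has a density bounded by $C/\sigma$. This proves the probability bound in (a) unless $\sigma$ is below a small fixed multiple of $|v_k|$. In that case $|x_k'|\ge w|z_k|/2$. The upper bound in (a) is clear.

For (b) and (c), choose $k\in S$ with $|p_k|=|p_S|$, so that the density of $x_k'$ is at most $C/|p_S|$. Part (b) follows because $p'\in\{p,x'\}$ and $Q_S(p')\le Q_S(p)$.

Given the other coordinates, $Q_S(x')$ is a quadratic polynomial in $x_k'$ with a fixed positive leading coefficient. The event in (c) therefore confines $x_k'$ to a set of measure at most $C\sqrt\epsilon\,|p_S|$. ∎

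Part (a) and the monotonicity of $Q_S(p)$ give, for $\tau\le n\le\tau'$,

$$
C^{-(\tau'-\tau)}|z_k(\tau')|\le|z_k(n)|\le C^{\tau'-\tau}|z_k(\tau)|,\qquad
c|p_S(\tau')|\le|p_S(n)|\le C|p_S(\tau)|.\tag{5.1}
$$

**Lemma 5.2.** *If $S$ is regenerative, then (2.3) holds from every admissible starting point, and $\gamma_S>0$.*

*Proof.* The law of large numbers gives the limits along the times $\tau_i$. Since $\tau_{i+1}-\tau_i=o(i)$, (R1) and (5.1) extend them to all times.

The limits do not depend on the starting point, and exchanging two passive coordinates preserves the transition law. Thus all passive coordinates have the same rate.

By (R1) and the monotonicity of $Q_S(p)$, the random walk $\log|z_S(\tau_i)|$ is bounded above. Its steps have finite, positive variance, so their mean is negative. ∎

### 5.2 Reachability and minorization

Given a real sequence $(g_n)$, consider the control system

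$$
v_{n+1}=wv_n+b_n(g_n-x_n),\qquad x_{n+1}=x_n+v_{n+1},\qquad b_n\in[0,c_2].\tag{5.2}
$$

The *rest point* of a state is $y=x+wv/(1-w)$. It satisfies

$$
y_{n+1}=y_n+\frac{b_n}{1-w}(g_n-x_n).\tag{5.3}
$$

We say that the system *coasts* when $b_n=0$. During coasting, $y$ is constant, while $v$ and $x-y$ are multiplied by $w$ at each step.

**Lemma 5.3.** *For every $\epsilon>0$ there is $m_*$ with the following property. If $|g_n|\le1$ for all $n$ and $|x_0-g_0|\ge\epsilon$, then at every time $n\ge m_*$ each point of $[-1,1]$ is a reachable position and a reachable rest point. The number $m_*$ does not depend on $(g_n)$, $x_0$ or $v_0$.*

*Proof.* Put $q=c_2/(1-w)$, so that $q>2$.

**Large states.** Suppose that some reachable state has $\Phi=\max\{|x|,|v|\}\ge K_1$, where $K_1$ is a large constant. We have $\Phi\le C\max\{|x|,|y|\}$. By (5.3), one of the controls $0$ and $c_2$ therefore produces a rest point $y'$ with $|y'|\ge c\Phi$. The new velocity is at most $C\Phi$ in modulus.

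Coast for a bounded number of steps, until $|x-y'|$ and $|v|$ are small multiples of $|y'|$. From there, either continue coasting, or apply the control $c_2$ once and then coast. The second choice gives a rest point close to $(1-q)y'$, relative to $|y'|$.

After a further bounded time, the two trajectories stay on opposite sides of $[-1,1]$, and so do their rest points. The set of control sequences is connected, so all intermediate values are reachable. It remains to show that a large state is reachable in bounded time.

**Small states.** Suppose that all reachable states have $\Phi<K_1$ up to some time. Let $D_n$ be the diameter of the set of rest points reachable at time $n$. This sequence is nondecreasing, and $D_1\ge q\epsilon$.

Choose $\eta>0$ with $q(1/2-\eta)>1$. Choose $m_1$ such that $m_1$ coasting steps bring any state with $\Phi<K_1$ within $\eta\epsilon$ of its rest point.

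Take two states at time $n\ge1$ whose rest points are $D_n$ apart, and let both coast for $m_1$ steps. One of them is then at distance at least $(1/2-\eta)D_n$ from $g_{n+m_1}$. Applying the controls $0$ and $c_2$ to it gives
$$D_{n+m_1+1}\ge q(1/2-\eta)D_n .$$
As long as all states are small, $D_n\le CK_1$. This geometric growth can therefore last only for a bounded time. ∎

**Lemma 5.4.** *For every $K$ there are $m$, $c>0$, a box $D$ with nonempty interior, and a probability measure $\nu$ on shapes satisfying (R1), such that*
$$\operatorname{Law}\big(\Theta(m),Y(m)-Y(0)\big)\ge c\,\nu\otimes\mathrm{Unif}(D)$$
*from every admissible state with $|p_S|\ge|z_S|/K$ and $|z_k|\ge|z_S|/K$ for all $k\in S$.*

*Proof.* By homogeneity, assume that $|z_S|=1$ and that $|z_l|=1$ for each passive $l$. Over a bounded number of steps, all personal bests stay bounded. Requiring the coefficients $a$ to be small therefore makes their influence small, whatever updates occur.

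**A reference path.** Consider (5.2) with $g=0$, started from $(x,v)=(1,0)$. Apply the control $(1+w+\dots+w^{m_2-1})^{-1}$, which is less than $c_2$ for large $m_2\ge2$, and then coast. The position stays positive until it reaches $0$ at step $m_2$.

Replace the zero controls by small positive ones and readjust the first control. This gives a path with the same properties and with all controls in $(0,c_2)$.

Consequently there is $\epsilon>0$ with the following property. If the last two positions of a coordinate are within $\epsilon$ of consecutive points of this path, then its next position has conditional density at least $c$ on the $\epsilon$-neighbourhood of the next point. Here the path is preceded by the position $1$.

**Reaching the start of the path.** By Lemma 5.1(a), after one step all $|x_k|$ exceed a positive constant with probability at least $1/2$. By Lemma 5.3 with $g=0$, each coordinate can then be steered to the rest point $1$. After coasting, its last two positions are within $\epsilon/2$ of $1$. This takes a fixed number of steps, the same for all coordinates.

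With probability at least $c$, all coefficients $a$ are so small, and all coefficients $b$ so close to these controls, that the last two positions of every coordinate are within $\epsilon$ of $1$. By Lemma 5.1(b), after removing at most half of this probability we may also assume that $|p_S|\ge c'$ at that time.

**The final update.** Now follow the reference path. The last two positions of all coordinates have a joint density bounded below on a product of intervals. Before the last step, $|p_S|$ is bounded below by a positive constant.

Restrict the last positions to $(\epsilon',2\epsilon')$, with $\epsilon'$ so small that the last step must be an update. Then $p=x$, and the law of $(x,v)$ dominates a multiple of Lebesgue measure on a fixed bounded open subset of $\mathbb R^{2d}$. On this set, (R1) holds.

Finally, pass to polar coordinates in the block $S$ and in each passive coordinate, and restrict to a product set. ∎

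### 5.3 Proof of Proposition 3.1

For $0\le i\le I$, write $r_i=\min\{i,I-i\}$. The next lemma follows from a standard dyadic argument.

**Lemma 5.5.** *Let $(\Xi_i)$ be a centred random walk in a Euclidean space, started at $0$, with finite and invertible covariance matrix. For every $L$ there is $C_0$ such that*
$$\mathbf P\big(|\Xi_i-\psi(i)|\le\sqrt{r_i}+C_0\ \text{ for all } i\le I\big)\ge I^{-C_0}$$
*whenever $I\ge2$, $\psi(0)=0$ and $|\psi(i+1)-\psi(i)|\le L/\sqrt{1+r_i}$.*

*Proof.* Fix a large integer $L_0$. For bounded $I$ it suffices to enlarge $C_0$. Otherwise, cut $[0,I]$ at the points $2^jL_0\le I/4$, $j\ge0$, and at their mirror images. This gives $O(\log I)$ blocks. On each block except the first and last, $r_i$ varies by a factor of at most four and is comparable to the length of the block.

Require $|\Xi_i-\psi(i)|\le\sqrt{r_i}/4$ at every cut point, and $|\Xi_i-\psi(i)|\le\sqrt{r_i}$ throughout the inner blocks.

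On an inner block, it suffices that the walk closely follow $\psi$, plus a linear correction that removes the initial deviation. After diffusive rescaling, these target paths form a precompact family. By Donsker's theorem and the full support of Wiener measure, the conditional probability of success on each inner block is at least some $c>0$, provided $L_0$ is large.

The central limit theorem gives such a bound for the first cut point as well. The first and last blocks have bounded length, and are handled by enlarging $C_0$. Multiplying the bounds proves the lemma. ∎

*Proof of Proposition 3.1.* Write $\Lambda=\Lambda_S\le0$; if $S=[d]$, ignore all statements about passive coordinates. Let $\bar\tau=\mathbf E(\tau_1-\tau_0)$, and set
$$
u_i=\log|z_S(\tau_i)|+\gamma\tau_i,\qquad y_{l,i}=\log|z_l(\tau_i)|+(\gamma-\Lambda)\tau_i .
$$
By (R2) and (2.3), Lemma 5.5 applies to
$$
\Xi_i=\big(\tau_i-\tau_0-i\bar\tau,\ u_i-u_0,\ (y_{l,i}-y_{l,0})_{l\notin S}\big),\qquad
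\psi(i)=\big(0,\ 3\sqrt{r_i},\ (\sqrt{I-i}-\sqrt I)_{l\notin S}\big).
$$

**At regeneration times.** Let $I\ge2$ be the least integer with $I\bar\tau\ge t+C_0$. Intersect the event of Lemma 5.5 with the event in (R3). The intersection has probability at least $T^{-C_1}$, for a fixed $C_1$. On it,

$$
t\le\tau_I\le t+C,\qquad 2\sqrt{r_i}-C\le u_i\le4\sqrt{r_i}+C .\tag{5.4}
$$

For $j\le i$ we also have
$$
y_{l,i}-y_{l,j}\le\sqrt{I-i}-\sqrt{I-j}+\sqrt{r_i}+\sqrt{r_j}+2C_0\le2\sqrt{r_i}+2C_0 .
$$
The last inequality uses $r_j\le r_i$ when $i\le I/2$, and $r_j\le I-j$ when $i>I/2$. Since $\Lambda\le0$, it follows that

$$
e^{-\gamma\tau_j}\frac{|z_l(\tau_i)|}{|z_l(\tau_j)|}\le C\exp\big(2\sqrt{r_i}-\gamma\tau_i\big)\le C|z_S(\tau_i)| .\tag{5.5}
$$

**At intermediate times.** By the exponential moment in (R2), we may also require $\tau_{i+1}-\tau_i\le C\log T$ for all $i<I$, losing at most half of the probability.

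We now use (5.1) and (R1), together with $|\sqrt{r_{i+1}}-\sqrt{r_i}|\le1$. They extend (5.4) and (5.5) to all times, at the price of a power of $T$. For $s\le n\le t$, $k\in S$ and $l\notin S$, we obtain

$$
\min\{|z_k(n)|,|p_S(n)|\}\ge T^{-C}e^{-\gamma n},\qquad
e^{-\gamma s}\frac{|z_l(n)|}{|z_l(s)|}\le T^C|p_S(n)| .\tag{5.6}
$$

For the second bound, round $s$ up and $n$ down to regeneration times. If no regeneration time lies between them, use $|z_l(n)|\le C^{n-s}|z_l(s)|$ instead.

Since $\tau_i\ge i$, we have $u_i-\gamma\tau_i\le4\sqrt i+C-\gamma i\le C$. Hence $|z_S(n)|\le T^C$.

Only boundedly many regenerations occur between $t$ and $\tau_I$. Thus $r_i$ is bounded at the last regeneration before $t$, and $|z_S(t)|\le T^Ce^{-\gamma t}$. If $t<\tau_0$, this bound is immediate.

**Removing small events.** Let $\epsilon=T^{-C_1-4}$. By Lemma 5.1(a), outside an event of probability $CT\epsilon$,
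$$|x_k(n)|\ge\epsilon|z_k(n)|\qquad\text{for all }k\in[d],\ n\le t .$$

The update times are independent of the passive coefficients. For $l\notin S$ we can therefore write
$$z_l(n)=\zeta-b_l(s)\,x_l(s)\,\Gamma_l(n,s),$$
where the triple $(\zeta,x_l(s),\Gamma_l(n,s))$ is independent of $b_l(s)$. Outside an event of probability $CT^2\epsilon$, it follows that
$$\epsilon\,|x_l(s)|\,|\Gamma_l(n,s)|\le|z_l(n)|\qquad\text{for all }s<n\le t .$$

Finally, by Lemma 5.1(c), inequality (3.3) holds with $\epsilon^2$ in place of $\kappa$, outside an event of probability $CT\epsilon$.

The three exceptional probabilities add up to $o(T^{-C_1})$. Combining these bounds with (5.6) proves (3.1)–(3.3) for all large $A$. ∎

### 5.4 Proof of Proposition 3.2

We take $W=d^2m_*$, where $m_*$ is fixed below in terms of $w,c_2$ and $Q$ only.

**The helpers sample all controls.** Put $\delta=\kappa^6$. The positions and velocities of the helpers are covered by $\kappa^{-C}$ cubes of side $\delta R$. For each $k$, choose a cube containing at least $\kappa^CM$ helpers of type $k$, and fix one of them as a reference.

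For $l\in[d]$, let $\mathcal R_n^{k,l}$ be the set of positions reachable at time $n$ by the system (5.2). Here the system starts at time $t$ from coordinate $l$ of the reference of type $k$, and $g_n=G_{n,l}$ is the actual sequence of global bests.

The coefficients used during the next $W$ steps are independent of the past. Take a union bound over a grid of mesh $\delta/2$. Outside an event of conditional probability at most $\kappa^{-C}\exp(-\kappa^CM)$, the following holds:

> For each $k$ and every array of controls in $[0,c_2]^{dW}$, some helper in the chosen cube has all its coefficients $a$ below $\delta$, and all its coefficients $b$ within $\delta$ of that array.

This statement covers all arrays at once, so it also covers arrays chosen after the sequence $(G_n)$ is known. During the $W$ steps, all the states involved are bounded by $CR/\kappa$. Comparing (1.1) with (5.2), we conclude that

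$$
\text{every point of }\textstyle\prod_l\mathcal R_n^{k,l}\text{ is within }C\kappa^5R\text{ of some particle at time }n,\tag{5.7}
$$

for $t\le n\le t+W$. The rest of the proof is deterministic. Suppose, for a contradiction, that $\rho_{t+W}>e^{-\gamma W}\kappa^4R$. The error in (5.7) is then at most $C\kappa\rho_n$.

**A point that cannot be reachable.** Fix $n\in[t,t+W]$. Since $Q$ is positive definite, there is $k$ with $|\partial_kQ(G_n)|\ge c|G_n|$. Let $x^+$ minimize $Q$ on the line through $G_n$ in direction $k$. Then $Q(x^+)\le(1-c)Q(G_n)$.

By Assumption 2, for small $\kappa$ there are constants $C_2$ and $\epsilon_1$, depending only on $Q$, such that:

- $|x^+|\le C_2\rho_n$, and $|G_{n'}|\le C_2\rho_n$ for all $n'\ge n$;
- $f(x)<f(G_n)$ whenever $|x-x^+|\le2\epsilon_1\rho_n$.

No particle at time $n$ is better than $G_n$. By (5.7), there is therefore a coordinate $l$ with

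$$
\operatorname{dist}\big(x_l^+,\mathcal R_n^{k,l}\big)>\epsilon_1\rho_n .\tag{5.8}
$$

**Each failure opens a coordinate.** Call a pair $(k,l)$ *open at time $n$* if
$$\mathcal R_{n'}^{k,l}\supset[-C_2\rho_n,\,C_2\rho_n]\qquad\text{for all }n'\in[n,t+W].$$
Since $\rho_n$ is nonincreasing, an open pair stays open. Let $m_*$ be given by Lemma 5.3 with $\epsilon=\epsilon_1/C_2$.

The reference of type $k$ has $|X_{t,k}|\ge\kappa R$, whereas $\rho_t\le\kappa^4R$. By Lemma 5.3, rescaled by $C_2\rho_t$, every diagonal pair $(k,k)$ is open at time $t+m_*$.

Now let $n\ge t+m_*$, and take the pair $(k,l)$ from (5.8). It is not open at time $n$. Hence $l\ne k$, and so $x_l^+=G_{n,l}$. Thus (5.8) says that the reachable positions in coordinate $l$ are at distance more than $\epsilon_1\rho_n$ from $G_{n,l}$.

Apply Lemma 5.3 from any state reachable at time $n$, rescaled by $C_2\rho_n$. If $n+m_*\le t+W$, it shows that $(k,l)$ is open at time $n+m_*$.

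A new off-diagonal pair therefore opens every $m_*$ steps, and there are only $d(d-1)$ such pairs. All pairs are open by time
$$t+\big(d(d-1)+1\big)m_*\le t+W.$$
At that time (5.8) is impossible, which is the desired contradiction. ∎

## Appendix A. Stability of the standard parameters

We recall why the classical second-moment condition [20] implies $\lambda<0$. The recursion (1.2) reads $x_{n+1}=\xi_nx_n-wx_{n-1}$, where the $\xi_n$ are i.i.d. with mean and variance
$$\mu=1+w-\frac{c_1+c_2}{2},\qquad s^2=\frac{c_1^2+c_2^2}{12}.$$
For the quadratic form $\mathcal L(x,y)=x^2-\frac{2\mu w}{1+w}xy+\alpha y^2$, direct expansion gives
$$
\mathcal L(x,y)-\mathbf E\,\mathcal L(\xi x-wy,x)
=\Big(1-s^2-\mu^2\frac{1-w}{1+w}-\alpha\Big)x^2+(\alpha-w^2)y^2 .
$$

Suppose that
$$s^2+\mu^2\,\frac{1-w}{1+w}<1-w^2 .$$
Then $|\mu|<1+w$. For $\alpha$ slightly larger than $w^2$, both $\mathcal L$ and the right-hand side of the identity are positive definite. Second moments thus decay exponentially, and $\lambda<0$ by Jensen's inequality.

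When $c_1=c_2$, the condition becomes $c_2<12(1-w^2)/(7-5w)$. For $w=0.7298$, Assumption 1 therefore holds whenever $0.541<c_1=c_2<1.673$.
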